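\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}
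\title[Embeddings of domains in bielliptic surfaces into $\C^2$]
{Embeddings of domains in \\ bielliptic surfaces into $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a compact Riemann surface, of any genus, which is a double
cover of a torus. We show that all circled domains in $R$ embed properly
holomorphically into $\C^2$. Every domain in $R$ other than $R$ itself,
and every domain in $\C$, has an almost proper injective holomorphic
immersion into $\C^2$, whatever its boundary.
\end{abstract}

\maketitle

\section{Introduction}

The embedding problem of Forster \cite{Forster} and of Bell and
Narasimhan \cite{BN} asks:

{\em Can every open Riemann surface be realized, with its given complex
structure, as a closed nonsingular curve in $\C^2$?}

The known constructions start from some embedding of a larger surface and
push the boundary to infinity. A sphere or a torus becomes a plane curve
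when any one point is removed, so in these cases there is always a starting
point. A plane model of a compact surface of higher genus has points at
infinity, and usually double points, whose positions cannot be chosen freely.
Forstneri\v c and Wold \cite[p.\ 500]{FW13} name the lack of an initial
embedding as the main obstacle in genus $>1$. Alarc\'on and Forstneri\v c
\cite[\S 1]{AF} ask whether all the exceptional points can be placed in an
arbitrarily small disc about a given point.

In this paper we remove this obstacle for a class of surfaces which occurs
in every genus. We call a compact Riemann surface {\em bielliptic} if it has
a holomorphic map of degree two onto a torus. In genus $g\ge2$ these
surfaces depend on $2g-2$ parameters. The quartics of Klein and Fermat are
examples.

\begin{theorem}\label{main}
Let $\Omega$ be a domain in a bielliptic surface $R$. Assume that
$R\setminus\Omega$ has nonempty interior, no isolated points, and at most
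countably many components, each of which lies in a disc. Then $\Omega$
embeds properly holomorphically into $\C^2$.
\end{theorem}

This applies to every {\em circled domain} in $R$, meaning a domain whose
complement is a nonempty union of pairwise disjoint, smoothly bounded closed
discs. Nothing is assumed about the number, size or position of the discs.
The conclusion also holds for every smoothly bounded domain $\Omega\ne R$
(Remark \ref{rem:smooth}). As far as we know, no compact surface of genus
$>1$ was previously known to have either property.

We can drop all conditions on the boundary if we ask for slightly less than
properness. In this paper an {\em embedding} is an injective immersion.
A map is {\em almost proper} if the connected components of the preimage of
every compact set are compact. An almost proper immersion into $\C^2$ is
complete.

\begin{theorem}\label{main2}
Every domain $\Omega\ne R$ in a bielliptic surface $R$, and every open
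Riemann surface of genus zero or one, has an almost proper holomorphic
embedding into $\C^2$.
\end{theorem}

This includes the complement of any Cantor set, and of any countable closed
set, in $\C$. We prove more generally that an open Riemann surface has an
almost proper embedding into $\C^2$ as soon as it has any holomorphic
embedding there (Theorem \ref{almost}).

Proper embeddings of finitely connected domains without isolated boundary
points were found by Globevnik and Stens\o nes \cite{GS} for the sphere and
by Wold \cite{W07} for tori. Forstneri\v c and Wold proved that the interior
of an embedded bordered surface embeds properly \cite{FW09}, and that
circled domains in the sphere do \cite{FW13}; see also Majcen \cite{Majcen}.
In higher genus every topological type occurs \cite{CF,AlL}. Hyperelliptic
surfaces embed once a whole fibre of the map to $\P^1$ is removed
\cite{Sathaye,KP}. Alarc\'on and Forstneri\v c \cite{AF} obtained almost
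proper embeddings of circled domains in a compact surface, assuming that an
initial embedding exists. Complements of specially constructed Cantor sets
are treated in \cite{Orevkov,DW,AF}.

Our starting point is an example of Serre \cite[p.\ 232]{Hartshorne}: the
nontrivial principal $\C$-bundle over a torus is biholomorphic to the domain
$(\C^*)^2\subset\C^2$. The base of this bundle is compact, so a curve in it
need not omit any fibre. In \S\ref{sec:key} we embed $R\setminus\{p\}$ into
Serre's bundle for every $p\in R$, using a function with an essential
singularity at $p$. We also show there that a bordered surface embeds into
$\C^2$ if it embeds into $\C^2/\Gamma$ for some discrete group $\Gamma$ of
translations of rank at most three (Theorem \ref{groups}). Theorem
\ref{main} is proved in \S\ref{sec:proof} with the tools of
\S\ref{sec:prel}. The induction follows \cite{FW13,AF}, but it opens only
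{\em isolated} boundary components and needs no uniformization theorem.
Theorem \ref{main2} is proved in \S\ref{sec:arbitrary}.

We do not solve the general problem. We also do not obtain proper embeddings
in the presence of punctures, and Question 1.2 of \cite{FW13} is not answered
here. A natural next step is the following.

\begin{question}
Does every compact bordered Riemann surface which is embedded in a compact
two-dimensional complex torus embed into $\C^2$?
\end{question}

This is the case of rank four in Theorem \ref{groups}. A compact surface of
genus two embeds into its Jacobian, so a positive answer would settle the
problem for all bordered surfaces of genus two.

\section{Preliminaries}\label{sec:prel}

We write $\D$ for the unit disc and $\B_r$ for the open ball of radius $r$
about $0\in\C^2$. Closed discs in Riemann surfaces are smoothly bounded.
A {\em bordered surface} $M$ is a compact connected domain, with nonempty
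smooth boundary $bM$, in a Riemann surface. The ambient surface may always
be taken compact. A map is holomorphic on $M$ if it is holomorphic near $M$.
The set $\Emb(M)$ of holomorphic embeddings $M\to\C^2$ is open in $\cO(M)^2$
for the $\cC^1(M)$ norm. A compact set $K\subset\mathring M$ has
{\em no holes} in $M$ if every component of $M\setminus K$ meets $bM$.
Adding to such a set finitely many pairwise disjoint closed discs in
$\mathring M\setminus K$ creates no holes.

We use two results from the literature. The first is the
Anders\'en--Lempert theorem \cite{AL} in the form due to Forstneri\v c and
Rosay \cite{FR}; see \cite[Theorem 4.12.1]{F:book}.

\begin{theorem}\label{AL}
Let $\Phi_t$ $(0\le t\le1)$ be a smooth isotopy of injective holomorphic
maps from a neighborhood of a compact set $S\subset\C^2$ into $\C^2$, with
$\Phi_0=\Id$. If every $\Phi_t(S)$ is polynomially convex, then $\Phi_1$ is
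a uniform limit on $S$ of automorphisms of $\C^2$.
\end{theorem}

The second is a special case of \cite[Lemma 1.1]{AF}.

\begin{lemma}\label{AF}
Let $f\in\Emb(M)$, let $K\subset\mathring M$ be a compact set without holes,
and assume that $|f|>s\ge0$ on $M\setminus\mathring K$. For any
$r,\epsilon>0$ there is an $F\in\Emb(M)$ such that
\[
 |F-f|<\epsilon\ \text{ on } K,\qquad
 |F|>s\ \text{ on } M\setminus\mathring K,\qquad
 |F|>r\ \text{ on } bM .
\]
\end{lemma}

We need to push out finitely many discs together with the boundary. The next
lemma is standard; compare the proof of \cite[Lemma 3.1]{FW13}.

\begin{lemma}\label{move}
Let $Z\subset\C^2$ be a compact polynomially convex set, and let
$\theta_1,\ldots,\theta_m\colon\ol\D\to\C^2\setminus Z$ be holomorphic
embeddings with disjoint images. Assume that $Z\cup\bigcup_l\theta_l(t\ol\D)$
is polynomially convex for $0<t\le1$. For every $r>0$ there is a
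$\phi\in\Aut\C^2$, as close as desired to the identity on $Z$, with
$|\phi\circ\theta_l|>r$ on $\ol\D$ for all $l$.
\end{lemma}

\begin{proof}
The set $\C^2\setminus Z$ is connected, and the union of $Z$ with a finite
set is polynomially convex. Theorem \ref{AL} therefore gives an automorphism
$\phi_2$, close to the identity on $Z$, which takes the points $\theta_l(0)$
out of $\ol\B_r$. It does the same to $\theta_l(t_0\ol\D)$ for some $t_0>0$.

Extend each $\theta_l$ to an injective holomorphic map $\Theta_l$ on a thin
bidisc containing $\ol\D\times\{0\}$. Consider the isotopy which is the
identity near $Z$ and equals $\Theta_l(t\,\Theta_l^{-1})$ near
$\theta_l(\ol\D)$, where $t$ decreases from $1$ to $t_0$. Approximate its
final map by an automorphism $\phi_1$, and put $\phi=\phi_2\circ\phi_1$.
\end{proof}

\begin{lemma}\label{push}
In Lemma \ref{AF}, let $D_1,\ldots,D_m\subset\mathring M\setminus K$ be
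pairwise disjoint closed discs. Then $F$ can be chosen so that also $|F|>r$
on every $D_l$.
\end{lemma}

\begin{proof}
After a slight enlargement we have $D_l=\vartheta_l(\ol\D)$ for holomorphic
embeddings $\vartheta_l$. The sets $S_t=K\cup\bigcup_l\vartheta_l(t\ol\D)$,
$0<t\le1$, have no holes. Choose $s'>s$ with $|f|>s'$ on
$M\setminus\mathring K$, put $L=\ol\B_{s'}$, and choose $\rho$ with
$L\cup f(S_1)\subset\B_\rho$. By Lemma \ref{AF}, applied to $S_1$, we may
assume in addition that $|f|>\rho$ on $bM$. Then $V=f(M)\cap\B_\rho$ is a
closed complex curve in $\B_\rho$, and $L\cap V\subset f(K)$.

Let $S$ be $K$ or one of the sets $S_t$. By Runge's theorem $f(S)$ is
$\cO(V)$-convex, and hence polynomially convex. We claim that $L\cup f(S)$
equals its polynomial hull $H$. Given $q\in\B_\rho\setminus(L\cup V)$, take
$u\in\cO(\B_\rho)$ with $u|_V=0$ and $u(q)=1$, and a polynomial $P$ with
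$P(q)=1>\max_L|P|$. The function $uP^N$, for large $N$, shows that
$q\notin H$. Thus the relatively open subset $H\setminus(L\cup f(S))$ of $H$
lies in $V$, and its relative boundary lies in $f(S)$. By Rossi's local
maximum principle \cite{Stout} it lies in the hull of $f(S)$, so it is empty.

Lemma \ref{move} now gives an automorphism $\phi$ which is close to the
identity on $L\cup f(K)$ and satisfies $|\phi\circ f|>\max\{r,s\}$ on the
discs. If the approximation is good, then $\phi(L)\supset\ol\B_s$. Since
$\phi$ is injective, $|\phi\circ f|>s$ on $M\setminus\mathring K$. To finish,
apply Lemma \ref{AF} to $\phi\circ f$ and $S_1$.
\end{proof}

\begin{definition}
A compact set $C$ in a Riemann surface is {\em disc-like} if every
neighborhood of $C$ contains finitely many pairwise disjoint closed discs
whose interiors cover $C$. A component of $C$ is {\em isolated} if it is
open in $C$.
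\end{definition}

An open and closed subset of a disc-like set $C$ is disc-like. In
particular, an isolated component $E$ of $C$ is a decreasing intersection of
closed discs. It therefore has a closed disc neighborhood $\Delta$ with
$\Delta\cap C=E$ and $\Delta\setminus E$ connected.

\begin{lemma}\label{disclike}
Let $\Omega$ be a domain in a compact surface $R$ of positive genus. If every
component of $C=R\setminus\Omega$ lies in a disc, then $C$ is disc-like.
\end{lemma}

\begin{proof}
A component of $C$ is the intersection of the open and closed subsets of $C$
which contain it. Hence $C$ is a finite disjoint union of compact sets, each
lying in an open disc. Thicken these sets to disjoint smoothly bounded ones,
and fill in every component within its disc. We get closed discs whose
boundaries are disjoint and miss $C$. As $R$ is not a sphere, any two of them
are nested or disjoint. Keep the maximal ones.

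Identify the interior of one of these with $\D$. Since $\Omega$ is connected,
$C\cap\D$ has connected complement in $\C$. It therefore has a basis of
smoothly bounded neighborhoods $\{|P|\le1\}$, with $P$ a polynomial. These
are finite unions of disjoint discs.
\end{proof}

Finally, we turn an isolated boundary continuum into a smooth boundary curve.
Let $M$ be a bordered surface in a compact surface $R$. Let $E\subset R$ be a
continuum, not a point, with a closed disc neighborhood $\Delta$ such that
$\Delta\setminus E$ is connected and lies in $\mathring M$. There is a
conformal coordinate $\xi$ on $\mathring\Delta\setminus E$ with range
$\{1<|\xi|<b\}$ and with $|\xi|\to1$ at $E$. Adding the circle $|\xi|=1$ to
$M\setminus E$ gives a bordered surface $M_E$. We say that $E$ has been
{\em opened}.

\begin{lemma}\label{open}
For small $t>0$ there are holomorphic embeddings $h_t\colon M_E\to R$ with
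the following properties:
\begin{itemize}
\item[\rm (1)] $h_t\to\Id$ in $\cC^1$ on compact subsets of $M\setminus E$
as $t\to0$, and
\item[\rm (2)] for every neighborhood $W$ of $E$ there is a neighborhood $N$
of the added circle such that $h_t(N)\subset W$ for all small $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function which equals $1$ near $[0,1]$ and $0$ near
$b$. Define $j_t$ by $\xi\mapsto\xi e^{t\chi(|\xi|)}$ on the annulus and by
the identity elsewhere. For small $t>0$ this is a smooth embedding of a
neighborhood of $M_E$ into $R$, with $j_t(M_E)\subset M$, and it satisfies
(1) and (2). It is holomorphic outside a fixed compact subset of
$\mathring\Delta\setminus E$. The Beltrami coefficient $\mu_t$ of $j_t^{-1}$,
extended by zero, tends to $0$ in $\cC^\infty(R)$.

Take a bordered surface $M'$ with $M\subset\mathring M'$, a holomorphic
immersion $z\colon M'\to\C$ (see \cite{GN}), and a bounded right inverse
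$S\colon\cC^{1/2}_{0,1}(M')\to\cC^{3/2}(M')$ of $\bar\partial$. For small $t$
the function
\[
 z_t=z+S(\Id-\mu_t\,\partial S)^{-1}(\mu_t\,\partial z)
\]
solves $\bar\partial z_t=\mu_t\,\partial z_t$, so $z_t\circ j_t$ is
holomorphic. Moreover $z_t\to z$ in $\cC^1$. The local inverses of $z$ define
maps $H_t$ near $M$ with $z\circ H_t=z_t$ and $H_t\to\Id$ in $\cC^1$. These
are embeddings for small $t$, and we put $h_t=H_t\circ j_t$.
\end{proof}

\section{The main lemma}\label{sec:key}

The following lemma provides the initial embedding.

\begin{lemma}\label{key}
Let $R$ be a bielliptic surface. For every point $p\in R$ there is an
injective holomorphic immersion $R\setminus\{p\}\to(\C^*)^2\subset\C^2$.
\end{lemma}

\begin{proof}
Let $\pi\colon R\to T=\C/\Lambda$ have degree two, and let $\sigma$ be the
involution which exchanges the sheets. We may assume that $\pi(p)=0$. Let
$\zeta$ and $\wp$ be the Weierstrass functions of $\Lambda$, so that
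$\zeta(z+\lambda)=\zeta(z)+\eta(\lambda)$ for $\lambda\in\Lambda$. Put
\[
 \Gamma=\{(\lambda,\eta(\lambda))\colon\lambda\in\Lambda\}\subset\C^2 .
\]
Choose a basis $\lambda_1,\lambda_2$ of $\Lambda$ and write
$\eta_i=\eta(\lambda_i)$. Legendre's relation
$\eta_1\lambda_2-\eta_2\lambda_1=\pm2\pi i$ shows that
\[
 (z,w)\longmapsto
 \bigl(e^{\eta_1z-\lambda_1w},\,e^{\eta_2z-\lambda_2w}\bigr)
\]
induces a biholomorphism $\C^2/\Gamma\to(\C^*)^2$. This is Serre's example.
We shall embed $R\setminus\{p\}$ into $\C^2/\Gamma$.

Let $T'=T\setminus\{0\}$ and $R'=\pi^{-1}(T')$. The $\sigma$-odd part of
$\pi_*\cO_{R'}$ is a line bundle on $T'$. A local generator is the function
$\pm1$ on the two sheets or, at a ramification point, an odd local
coordinate. Since $T'$ is open, this bundle is trivial. A global generator is
a function $u\in\cO(R')$ such that
\begin{itemize}
\item[(a)] $u\circ\sigma=-u$, and $u$ has simple zeros at the ramification
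points in $R'$ and no other zeros.
\end{itemize}
Multiplying $u$ by the pullback of a zero-free function on $T'$ preserves
(a). We claim that, for a suitable such $u$, there is a
$v\in\cO(\C\setminus\Lambda)$ with the following properties:
\begin{itemize}
\item[(b)] $v(z+\lambda)=v(z)+\eta(\lambda)$ for $\lambda\in\Lambda$;
\item[(c)] if $\sigma(p)\ne p$, and $a(z)$ denotes $u$ on the sheet through
$\sigma(p)$ for small $z\ne0$, then $a+v$ extends holomorphically to $z=0$.
\end{itemize}

If $\sigma(p)=p$, take $v=\zeta$. Otherwise write the principal part of the
Laurent series of $a$ as
\[
 \frac{a_1}{z}+\frac{a_2}{z^2}+A(z),\qquad
 A\in\cO(\C^*),\quad A(z)=O(|z|^{-3})\ \text{ as } z\to\infty .
\]
The series in
\[
 v_0(z)=a_1\zeta(z)+a_2\wp(z)+\sum_{\lambda\in\Lambda}A(z-\lambda)
\]
converges locally uniformly on $\C\setminus\Lambda$, and $a-v_0$ is
holomorphic at $0$. If the residue $a_1$ is not zero, we scale $u$ so that
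$a_1=-1$ and take $v=-v_0$.

Suppose that $a_1=0$, so that $v_0\in\cO(T')$. Add a constant to $v_0$ so
that $a-v_0$ vanishes at $0$. It does not vanish identically. If it did, the
nonzero odd function $u$ would equal the even function $v_0\circ\pi$ on the
connected surface $R'$. Let $k\ge1$ be the order of the zero. The elliptic
function $h=\wp^{(k-1)}$ has a pole of order $k+1$, so
$\Res_0(a-v_0)h\,dz\ne0$. On the other hand $\Res_0v_0h\,dz=0$, since $0$ is
the only singularity of this form on $T$. Hence
\[
 \frac{d}{dt}\Big|_{t=0}\Res_0\,ae^{th}\,dz=\Res_0\,ah\,dz\ne0 .
\]
Replacing $u$ by $ue^{t\,h\circ\pi}$ for a small $t\ne0$ brings us back to
the case $a_1\ne0$. This proves the claim.

For $s\in R'$ choose $z\in\C$ lying over $\pi(s)$, and put
\[
 f(s)=\bigl(z,\,u(s)+v(z)\bigr)\bmod\Gamma .
\]
By (b) this does not depend on the choice of $z$. By (c) the map $f$ is
holomorphic on all of $R\setminus\{p\}$. The first component is regular away
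from the ramification points. At a ramification point in $R'$ we have $dz=0$,
so the second component has differential $du\ne0$. Thus $f$ is an immersion.

Assume that $f(s)=f(s')$ with $s\ne s'$. Then $s'=\sigma(s)$. At most one
point of $R\setminus\{p\}$ lies over $0$, so $s\in R'$. Using the same $z$
for both points, we find $(0,2u(s))\in\Gamma$, that is, $u(s)=0$. By (a) the
point $s$ is then fixed by $\sigma$, a contradiction.
\end{proof}

\begin{remark}
If $R$ has genus $g\ge2$ and $p$ is not a Weierstrass point, an essential
singularity at $p$ cannot be avoided. An embedding meromorphic at $p$ would
make $R\setminus\{p\}$ a smooth affine plane curve. Such a curve carries an
algebraic $1$-form without zeros, so $(2g-2)p$ would be a canonical divisor.
\end{remark}

Serre's bundle is a small deformation of $T\times\C$, and bordered curves
survive small deformations. This leads to a more general criterion. It covers
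every noncompact connected commutative complex Lie group of dimension two,
including those without nonconstant holomorphic functions.

\begin{theorem}\label{groups}
Let $\Gamma\subset\C^2$ be a discrete subgroup of rank at most three. If a
bordered surface $M$ embeds holomorphically into $\C^2/\Gamma$, then it
embeds holomorphically into $\C^2$.
\end{theorem}

\begin{proof}
Let $f\colon M\to\C^2/\Gamma$ be the embedding and let $\gamma_1,\ldots,\gamma_r$
be a basis of $\Gamma$. The period of $df$ along a cycle $c$ has the form
$\sum_i n_i(c)\gamma_i$ with $n_i\in H^1(M,\Z)$. By the theorem of Behnke and
Stein \cite[\S 28]{Forster:book}, there are holomorphic $1$-forms $\omega_i$
on $M$ with periods $n_i$. For a real linear automorphism $A$ of $\C^2$, the
form
\[
 df+\sum_i(A\gamma_i-\gamma_i)\,\omega_i
\]
has periods in $A\Gamma$. It integrates to a holomorphic map
$f_A\colon M\to\C^2/A\Gamma$. With a fixed constant of integration, the
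smooth maps $A^{-1}\circ f_A\colon M\to\C^2/\Gamma$ tend to $f$ in $\cC^1$
as $A\to\Id$. So $f_A$ is an embedding for $A$ close to the identity.

If $r\le2$, choose $A$ so that the vectors $A\gamma_i$ are independent over
$\C$. Then $\C^2/A\Gamma\cong(\C^*)^r\times\C^{2-r}$ is a domain in $\C^2$.

If $r=3$, the real span of $\Gamma$ contains a complex line $\ell$. Planes
spanned by two elements of $\Gamma$ are dense among the real planes in this
span. We can thus choose $A$, close to the identity, so that
$\Lambda=A\Gamma\cap\ell$ has rank two. Then $A\Gamma=\Lambda\oplus\Z\gamma$
with $\gamma\notin\ell$, and
\[
 \C^2/A\Gamma\cong(\ell/\Lambda)\times\C^*\subset(\ell/\Lambda)\times\C .
\]
The last surface is a quotient of $\C^2$ by a group of rank two, so the
previous case applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first pass from an initial embedding to a proper one. This step works for
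every bordered surface.

\begin{proposition}\label{proper}
Let $M$ be a bordered surface with $\Emb(M)\ne\emptyset$, and let
$C\subset\mathring M$ be a disc-like set. Assume that
\begin{itemize}
\item[$(*)$] every nonempty open and closed subset of $C$ contains an
isolated component of $C$ which is not a point.
\end{itemize}
Then $\Omega=\mathring M\setminus C$ embeds properly holomorphically into
$\C^2$.
\end{proposition}

\begin{proof}
We construct bordered surfaces $M_n$, disc-like sets
$C_n\subset\mathring M_n$ satisfying $(*)$, and maps $f_n\in\Emb(M_n)$ such
that
\[
 \Omega=\mathring M_n\setminus C_n,\qquad
 |f_n|>n\ \text{ on } bM_n\cup C_n .
\]
Let $M_0=M$ and $C_0=C$, and let $f_0$ be an embedding which omits the
origin. Put $K_{-1}=\emptyset$ and $\epsilon_{-1}=1$, and fix an exhaustion
of $\Omega$ by compact sets.

Assume that $M_n$, $C_n$ and $f_n$ have been found. Remove from $M_n$ a thin
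collar of $bM_n$ and the interiors of finitely many disjoint closed discs
which cover $C_n$, each of which meets $C_n$. This leaves a compact set
$K_n\subset\Omega$. Since $C_n$ is disc-like, we can arrange that
$\mathring K_n$ contains $K_{n-1}$, the $n$-th set of the exhaustion, and the
compact set $f_n^{-1}(\ol\B_n)\subset\Omega$. Choose
$0<\epsilon_n<\epsilon_{n-1}/2$ so that every holomorphic map which is
$2\epsilon_n$-close to $f_n$ on $K_n$ embeds $K_{n-1}$.

By $(*)$, each removed disc contains an isolated component of $C_n$ which is
not a point. Open one such component in each disc. Let $M_{n+1}$ be the
resulting bordered surface, and let $C_{n+1}$ be the rest of $C_n$. Then
$C_{n+1}$ is disc-like and satisfies $(*)$, and $K_n$ has no holes in
$M_{n+1}$.

Composing $f_n$ with the maps of Lemma \ref{open}, one component at a time,
gives a $g\in\Emb(M_{n+1})$ with
\[
 |g-f_n|<\epsilon_n/2\ \text{ on } K_n,\qquad
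 |g|>n\ \text{ on } M_{n+1}\setminus\mathring K_n .
\]
Cover $C_{n+1}$ by finitely many disjoint closed discs in
$\mathring M_{n+1}\setminus K_n$. Lemma \ref{push} gives an
$f_{n+1}\in\Emb(M_{n+1})$ such that $|f_{n+1}|>n+1$ on
$bM_{n+1}\cup C_{n+1}$ and
\begin{equation}\label{eq:step}
 |f_{n+1}-f_n|<\epsilon_n\ \text{ on } K_n,\qquad
 |f_{n+1}|>n\ \text{ on } \Omega\setminus K_n .
\end{equation}
This closes the induction.

By \eqref{eq:step} the sequence $f_n$ converges on $\Omega$ to a holomorphic
map $F$ with $|F-f_n|<2\epsilon_n<1$ on $K_n$. Hence $F$ embeds every
$K_{n-1}$, and $|F|>n-1$ on $K_{n+1}\setminus K_n$. So $F$ is a proper
embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $C=R\setminus\Omega$ is disc-like by Lemma \ref{disclike}. Its space
of components is a countable compact Hausdorff space, in which isolated
points are dense by Baire's theorem. As $C$ has no isolated points, it
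satisfies $(*)$.

Choose an isolated component $E$ of $C$ and a closed disc $\Delta_0$ in the
interior of $C$. Either $\Delta_0\subset E$ or $\Delta_0\cap E=\emptyset$.
Apply Lemma \ref{open} to $R\setminus\mathring\Delta_0$ and $E$, and let
$h=h_t$ for a small $t$. The image of the added circle bounds a closed disc
$\Delta_1$ which misses $h(\Omega)$. If $\Delta_0\cap E=\emptyset$, then $h$
is $\cC^1$-close to the identity near $b\Delta_0$, and we extend it smoothly
and injectively across $\Delta_0$. In both cases we get a diffeomorphism
$h\colon R\setminus E\to R\setminus\Delta_1$ which is holomorphic on
$\Omega$.

The surface $M=R\setminus\mathring\Delta_1$ embeds into $\C^2$ by Lemma
\ref{key}, applied with $p\in\mathring\Delta_1$. The set
$h(C\setminus E)\subset\mathring M$ is disc-like and satisfies $(*)$, and its
complement in $\mathring M$ is $h(\Omega)$. Proposition \ref{proper}
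completes the proof.
\end{proof}

\begin{remark}\label{rem:smooth}
A circled domain has at most countably many complementary discs. By
Sierpi\'nski's theorem they are the components of the complement, so Theorem
\ref{main} applies. If $\Omega\ne R$ is any smoothly bounded domain, then
$\ol\Omega$ embeds into $\C^2$ by Lemma \ref{key}. Hence $\Omega$ embeds
properly, by \cite{FW09} or by Proposition \ref{proper} with $C=\emptyset$.
The same holds for the interior of the surface $M$ in Theorem \ref{groups}.
\end{remark}

\section{Domains with arbitrary boundary}\label{sec:arbitrary}

Theorem \ref{main2} will follow from Lemma \ref{key} and the next result.

\begin{theorem}\label{almost}
If an open Riemann surface $X$ has an injective holomorphic immersion into
$\C^2$, then it has an almost proper one.
\end{theorem}

We call two embeddings of $M$ {\em isotopic} if they lie in the same path
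component of $\Emb(M)$. They are then joined by a polygonal path, and a small
perturbation does not change the isotopy class. We show that embeddings can
be extended approximately, and their boundaries pushed out, within one
isotopy class.

Let $R$ be a compact surface and $P\subset R$ a nonempty finite set. A
holomorphic map $f\colon R\setminus P\to\C^2$ is {\em admissible} if it has
a pole at every point of $P$ and is injective outside a finite set.

\begin{lemma}\label{admissible}
{\rm (1)} Let $\mathcal V$ be a finite-dimensional space of $\C^2$-valued
meromorphic maps on $R$ with poles in $P$. There is a map $g$ such that
$f+\epsilon g$ is admissible for all $f\in\mathcal V$ and $\epsilon\ne0$.

{\rm (2)} Let $f$ be admissible, and let $S\subset R\setminus P$ be a compact
set such that every component of $R\setminus S$ meets $P$. Then $f(S)$ is
polynomially convex.
\end{lemma}

\begin{proof}
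(1) Assign distinct large integers $N_p$ to the points $p\in P$. By
Riemann--Roch there is a map $g$ whose components have poles of orders $N_p$
and $N_p+1$ at each $p\in P$, and no other poles. The map $f+\epsilon g$ has
the same pole orders. Factor it through the normalization of the projective
closure of its image. The local degree at $p$ divides both $N_p$ and $N_p+1$,
so it is one. Distinct points of $P$ lie in distinct fibres, because their
pole orders differ. Hence the degree is one.

(2) The map $f$ is the normalization of a closed algebraic curve
$V\subset\C^2$, which contains the hull of $f(S)$. Let $q\in V\setminus f(S)$.
Runge's theorem with interpolation gives a $u\in\cO(R\setminus P)$ with
$|u|<1$ on $S$, which equals $1$ to high order on $f^{-1}(q)$ and vanishes to
high order over all other singular points of $V$. Such a function descends to
$V$. It extends to an entire function which separates $q$ from $f(S)$.
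\end{proof}

We shall use Runge's theorem in the following form. If $P\subset R\setminus M$
meets every component of $R\setminus M$, then meromorphic functions on $R$
with poles in $P$ are dense in $\cO(M)$ for the $\cC^1(M)$ norm.

\begin{lemma}\label{extend}
Let $M\subset\mathring M'$ be bordered surfaces such that $M$ has no holes in
$M'$. Let $f'\in\Emb(M')$, and let $f\in\Emb(M)$ be isotopic to $f'|_M$. Then
$f$ is a uniform limit on $M$ of embeddings of $M'$ which are isotopic to
$f'$.
\end{lemma}

\begin{proof}
Let $M'\subset R$ with $R$ compact, and let $P$ consist of one point in each
component of $R\setminus M'$. Then $P$ meets every component of
$R\setminus M$. Join $f'|_M$ to $f$ by a polygonal path in $\Emb(M)$.
Approximate its first vertex on $M'$, and the other vertices on $M$, by
meromorphic maps with poles in $P$. After applying Lemma
\ref{admissible}\,(1) and reparametrizing, we have a smooth path of
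admissible maps $f_t\in\Emb(M)$, $0\le t\le1$. Here $f_0$ is isotopic to $f'$
in $\Emb(M')$, and $f_1$ is close to $f$. Every $f_t(M)$ is polynomially
convex.

Fix a holomorphic vector field $\partial$ without zeros near $M$. For each
$t$ the components of $\partial f_t$ have no common zero, so the equation
$\det(\partial f_t,\nu)=1$ has a holomorphic solution $\nu$ near $M$. Dividing
by the determinant gives solutions for nearby $t$. A partition of unity in
$t$ then gives solutions $\nu_t$ depending smoothly on $t\in[0,1]$. The maps
$G_t(s,w)=f_t(s)+w\nu_t(s)$ are injective on a fixed neighborhood of
$M\times\{0\}$.

By Theorem \ref{AL}, applied to $G_t\circ G_0^{-1}$, there is a
$\phi\in\Aut\C^2$ such that $\phi\circ f_0$ is close to $f_1$ on $M$. The
group $\Aut\C^2$ is path connected, so $\phi\circ f_0$ is isotopic to $f'$ in
$\Emb(M')$.
\end{proof}

The next lemma follows the scheme of exposing boundary points \cite{FW09}
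and then combining an automorphism with a shear \cite{W06}. We use explicit
formulas, which let us keep track of the isotopy class.

\begin{lemma}\label{isopush}
Let $f\in\Emb(M)$, let $K\subset\mathring M$ be a compact set without holes,
and let $r>0$. There is an $F\in\Emb(M)$, isotopic to $f$ and as close as
desired to $f$ on $K$, such that $|F|>r$ on $bM$.
\end{lemma}

\begin{proof}
We write $x,y$ for the components of the current embedding. Let
$b_1,\ldots,b_m$ be the boundary curves of $M$. Fix $\rho>\max_M|y|$, and put
\[
 \omega_j=e^{2\pi ij/m},\qquad
 H_j=\{z\in\C\colon\Re(\ol\omega_jz)\ge\rho\}.
\]
We say that $b_j$ is {\em exposed} if the following hold:
\begin{itemize}
\item $y(M)$ meets the interior of $H_j$,
\item $y^{-1}(H_j)$ misses $K$ and the other boundary curves, and
\item $y$ is injective and $dy\ne0$ on $y^{-1}(H_j)$.
\end{itemize}
This condition is open in the $\cC^1$ topology.

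{\em Step 1: exposing the boundary curves.}
Assume that $b_1,\ldots,b_{j-1}$ are exposed and that $y(M)$ misses
$H_j,\ldots,H_m$. Pick $a\in b_j$. There is a $z\in\cO(M)$ with
\[
 z(a)=0,\qquad dz(a)\ne0,\qquad \Re z<0\ \text{ on } M\setminus\{a\}.
\]
To find it, remove from a compact surface containing $M$ a round coordinate
disc which touches $M$ only at $a$. Map the rest properly onto $\ol\D$ by an
Ahlfors function $\varphi$ (see \cite{Ahlfors}), and put
$z=\varphi/\varphi(a)-1$.

Choose a smooth embedded arc $G=(G_1,G_2)\colon[0,1]\to\C^2$ such that
\[
 G(0)=f(a),\qquad G'(0)=\frac{df}{dz}(a),\qquad G((0,1])\cap f(M)=\emptyset .
\]
We require that $G_2$ miss $H_k$ for $k\ne j$ and end in the interior of
$H_j$. We also require that $G_2^{-1}(H_j)$ be a terminal interval $I$ on
which $\Re(\ol\omega_jG_2')>0$. Such an arc exists because $G'(0)$ points out
of $f(M)$, and $f(M)$ has real codimension two. These conditions persist
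under $\cC^1$ approximation with the $1$-jet at $0$ fixed, so we may take $G$
to be a polynomial map.

For $\delta>0$ and $e^{-1/\delta}\le t\le1$ define holomorphic maps on $M$ by
\[
 w=z-\delta\log(t-z),\qquad f_{\delta,t}=G\circ w+q,\qquad q=f-G\circ z .
\]
As $\delta\to0$, the following hold uniformly in $t$:
\begin{itemize}
\item[(i)] $f_{\delta,t}\to f$ in $\cC^1$ outside every neighborhood of $a$;
\item[(ii)] at points tending to $a$, all limit values of $w$ lie in $[0,1]$.
\end{itemize}
On the half-plane $\Re z\le0$ we have $\Re(dw/dz)\ge1$, and hence
$|w(z)-w(z')|\ge|z-z'|$. The map $q$ vanishes to second order at $a$. Its
Lipschitz constant with respect to $w$ is therefore arbitrarily small near
$a$, independently of $\delta$ and $t$. Since $G$ is bi-Lipschitz near
$[0,1]$, the maps $f_{\delta,t}$ embed a fixed neighborhood of $a$ in $M$
when $\delta$ is small.

They then embed all of $M$. Otherwise there would be double points for a
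sequence $\delta\to0$. By (i) and the last paragraph, after passing to a
subsequence, one point of the pair would tend to $a$ and the other to some
$s\ne a$. By (ii) we would get $f(s)\in G([0,1])$, which is impossible.

We have $f_{\delta,1}\to f$ in $\cC^1(M)$, so for small $\delta$ every
$f_{\delta,t}$ is isotopic to $f$. Take $t=e^{-1/\delta}$, so that
$f_{\delta,t}(a)=G(1)$. As $\delta\to0$, the points where the second
component lies in $H_j$ tend to $a$, and their $w$-values tend to $I$. The
function $G_2$ is bi-Lipschitz near $I$, so the estimate above shows that
$b_j$ is exposed. By (i) and (ii), the curves $b_1,\ldots,b_{j-1}$ stay
exposed and $H_{j+1},\ldots,H_m$ are still missed. After $m$ steps we may
assume that every boundary curve is exposed.

{\em Step 2: moving most of the boundary.}
Let $M\subset R$ with $R$ compact, and let $P$ consist of one point in each
component of $R\setminus M$. After a small perturbation, $f$ is admissible.
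The function $\Re(\ol\omega_jy)$ takes its maximum on $M$ at a point
$c_j\in b_j$. Put $y_j=y(c_j)$. Choose a small open arc $\alpha_j\subset b_j$
about $c_j$ with $y(\ol\alpha_j)\subset H_j$, and let
$J=bM\setminus\bigcup_j\alpha_j$.

The set $J$ consists of $m$ arcs. Enclose them in thin disjoint closed discs
in $R\setminus(K\cup P)$. Lemmas \ref{admissible}\,(2) and \ref{move} give a
$\phi\in\Aut\C^2$, close to the identity on $f(K)$, such that $f(J)$ misses
the polynomially convex set
\[
 Q=\phi^{-1}(\ol\B_r).
\]
Let $Q_2\subset\C$ be the second coordinate projection of $Q$.

Put $A=y(K\cup J)$. Since the boundary curves are exposed, the arcs
$y(\ol\alpha_j)$ are embedded and pairwise disjoint, and they meet $A$
exactly in their endpoints. The ray from $y_j$ in the direction $\omega_j$
misses $A$. So $y(\alpha_j)$ lies outside the polynomial hull $\wh A$.

{\em Step 3: moving the remaining arcs.}
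For $\delta>0$ and $0<t\le1$ let
\[
 \psi(z)=z-\delta\sum_{j=1}^m\omega_j\log\bigl(t+\ol\omega_j(y_j-z)\bigr).
\]
This function is holomorphic on the convex domain
\[
 \{z\in\C\colon\Re\bigl(\ol\omega_j(z-y_j)\bigr)<t\ \text{ for all } j\},
\]
which contains $y(M)$. There $\Re\psi'>0$, so $\psi$ is injective. As
$\delta\to0$, the function $\psi$ tends to the identity on $A$, uniformly in
$t$. Fix $\delta$ so small that, for all $t$, the map $(x,\psi\circ y)$ is
very close to $f$ on $K$ and takes $J$ into $\C^2\setminus Q$.

The points $y_j$ are distinct, so $|\psi(y_j)|\to\infty$ as $t\to0$. Fix $t$
with $\psi(y_j)\notin Q_2$ for all $j$. Choose open arcs
$\beta_j\Subset\alpha_j$ about $c_j$ such that $\psi(y(\beta_j))$ misses
$Q_2$.

The sets $\ol\alpha_j\setminus\beta_j$ consist of $2m$ arcs, each with one
endpoint in $J$. On each of them there is a continuous function $\kappa$,
vanishing at that endpoint, such that $(x+\kappa,\psi\circ y)$ misses $Q$.
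Indeed, the horizontal slice of $Q$ at the level of the endpoint is
polynomially convex, so its complement is connected. Join the value of $x$
at the endpoint, within this complement, to a number larger than the first
coordinates of all points of $Q$ in modulus. Let $x+\kappa$ run through this
path on a very short initial subarc, and then stay constant.

Transfer these functions to the plane by $y$, and put $\kappa=0$ on $\wh A$.
We get a continuous function on the compact set
\[
 \wh A\cup\bigcup_jy(\ol\alpha_j\setminus\beta_j)
\]
which is holomorphic in its interior. This set arises from $\wh A$ by
attaching disjoint arcs at one endpoint each, so its complement is connected.
By Mergelyan's theorem we can approximate $\kappa$ by a polynomial $k$. Then
$(x+k\circ y,\psi\circ y)$ is very close to $f$ on $K$ and maps $bM$ into
$\C^2\setminus Q$. Put
\[
 F=\phi\circ(x+k\circ y,\ \psi\circ y).
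\]
Replacing $k$ and $\delta$ by $\tau k$ and $\tau\delta$, $0\le\tau\le1$, and
joining $\phi$ to the identity, we see that $F$ is an embedding isotopic to
$f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $f\colon X\to\C^2$ be the given embedding. Exhaust $X$ by bordered
surfaces $M_n\subset\mathring M_{n+1}$, each without holes in the next. We
find $f_n\in\Emb(M_n)$, isotopic to $f|_{M_n}$, such that
\[
 |f_n|>n\ \text{ on } bM_n,\qquad
 |f_{n+1}-f_n|<\epsilon_n\ \text{ on } M_n .
\]
The numbers $\epsilon_n$ are chosen as in the proof of Proposition
\ref{proper}, with $M_n$ in place of $K_n$. Lemma \ref{isopush} gives $f_1$.
Given $f_n$, we approximate it by an embedding of $M_{n+1}$ isotopic to
$f|_{M_{n+1}}$, using Lemma \ref{extend}. We then apply Lemma \ref{isopush}
with $K=M_n$.

The limit $F\colon X\to\C^2$ is an injective immersion with $|F|>n-1$ on
$bM_n$. A component of $F^{-1}(\ol\B_r)$ meets $M_n$ for some $n>r+1$. It
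misses $bM_n$, so it lies in $M_n$ and is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A domain $\Omega\ne R$ embeds into $\C^2$ by Lemma \ref{key}. An open surface
of genus zero or one is biholomorphic to a domain in $\C$ or in a once
punctured torus, and the latter is a plane cubic. Now apply Theorem
\ref{almost}.
\end{proof}

We end with a consequence for arbitrary surfaces of genus two.

\begin{corollary}
Every open Riemann surface $X$ of genus two has a connected unramified double
cover which embeds almost properly into $\C^2$. If $X$ is the interior of a
bordered surface, the embedding can be chosen proper.
\end{corollary}

\begin{proof}
Realize $X$ as a domain in a compact surface $R$ of genus two, smoothly
bounded in the second case. Write $R$ as $y^2=P_4(x)P_2(x)$ with polynomials
of degrees four and two. The compact surface $\wt R$ defined by
$u^2=P_4(x)$ and $v^2=P_2(x)$ is an unramified double cover of $R$, via
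$y=uv$. It is also a double cover of the torus $u^2=P_4(x)$. Since $X$ has
the same genus as $R$, the map $\pi_1(X)\to\pi_1(R)$ is onto, so the preimage
of $X$ in $\wt R$ is connected. Apply Theorem \ref{main2} or Remark
\ref{rem:smooth} to this preimage.
\end{proof}

\end{document}
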